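\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\NN}{\mathcal N}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A Cheeger--Gromoll theorem for groups under\\ synthetic Curvature-Dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Cheeger and Gromoll, a closed manifold of non-negative Ricci curvature has a virtually abelian fundamental group. The proof rests on isometric splitting, which fails under the Lott--Sturm--Villani condition $\CD(0,N)$. We show that the conclusion nevertheless holds for the covering groups of every compact essentially non-branching $\CD(0,N)$ space.

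We also treat $N=\infty$, where there is no Bishop--Gromov inequality. A group of polynomial growth acting geometrically on a $\CD(0,\infty)$ space is virtually abelian. Moreover, balls in a cocompact essentially non-branching $\CD(0,\infty)$ space grow more slowly than $\exp(r^\alpha)$ for every $\alpha>0$. A group acting geometrically on such a space is therefore amenable, and it is virtually abelian if it is linear, elementary amenable or residually solvable.
\end{abstract}

\tableofcontents

\section{Introduction}

Non-negative Ricci curvature restricts the fundamental group of a closed Riemannian manifold in two stages. Volume comparison shows that the group has polynomial growth \cite{Milnor}, so it is virtually nilpotent by Gromov's theorem \cite{Gromov}. The splitting theorem of Cheeger and Gromoll \cite{CG} gives the sharp conclusion that it is virtually abelian. Lichnerowicz \cite{Lich} extended this to closed weighted manifolds of non-negative Bakry--\'Emery curvature; see also Wei--Wylie \cite{WW}.

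Lott--Villani \cite{LV} and Sturm \cite{Sturm} expressed these curvature assumptions, for a metric measure space, as convexity of an entropy along Wasserstein geodesics. The resulting conditions are denoted by $\CD(0,N)$, where $N\in(1,\infty]$ bounds the dimension from above. They hold in every finite-dimensional normed space \cite{Villani}, so they do not imply isometric splitting. This raises the question of whether the theorem on fundamental groups survives.

The known positive answers assume enough additional structure to recover a splitting. For $\RCD(0,N)$ spaces with $N<\infty$, Mondino and Wei \cite{MW} deduced the structure of the universal cover from Gigli's splitting theorem \cite{GigliSplit}. For smooth Finsler manifolds, Ohta \cite{Ohta} obtained a measure-preserving diffeomorphic splitting, which he iterated in the Berwald case. Volume comparison alone cannot suffice: the Heisenberg group has a cocompact lattice that is not virtually abelian, and it satisfies the measure contraction property $\MCP(0,5)$ \cite{Juillet}.

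In this paper we work directly with the entropy. All spaces are proper and geodesic, and their measures have full support. Our first result answers the question in finite dimension.

\begin{theorem}[Cheeger--Gromoll theorem for $\CD(0,N)$]\label{T:main1}
Let $(X,\sfd,\mm)$ be a compact essentially non-branching $\CD(0,N)$ space with $1<N<\infty$. Then the deck group of every connected normal covering of $X$ has a finite index subgroup isomorphic to $\Z^k$, with $k\le N$. In particular this holds for $\pi_1(X)$ if $X$ is semi-locally simply connected.
\end{theorem}

When $N=\infty$ the first stage is already in question, because $\CD(0,\infty)$ allows exponential growth, as $(\R,|\cdot|,e^x dx)$ shows. We prove that this is far from possible when the space is \emph{cocompact}, meaning that the images of some ball under measure-preserving isometries cover it.

\begin{theorem}[Volume growth without a dimension bound]\label{T:main2}
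Let $(Y,\sfd,\mm)$ be a cocompact essentially non-branching $\CD(0,\infty)$ space and let $o\in Y$. For every $\alpha>0$ there is $C_\alpha$ such that
\[
\mm(B(o,r))\le \exp(C_\alpha r^\alpha)\qquad\text{for all } r\ge1 .
\]
\end{theorem}

A group \emph{acts geometrically} if it acts properly discontinuously and cocompactly by measure-preserving isometries.

\begin{theorem}[Groups acting on $\CD(0,\infty)$ spaces]\label{T:main3}
Let $\Gamma$ act geometrically on a $\CD(0,\infty)$ space $Y$.
\begin{enumerate}
\item If $\Gamma$ has polynomial growth, then it is virtually abelian.
\item If $Y$ is essentially non-branching, then the word growth of $\Gamma$ is $O(\exp(r^\alpha))$ for every $\alpha>0$. In particular $\Gamma$ is amenable. If in addition $\Gamma$ is linear, elementary amenable or residually solvable, then it is virtually abelian.
\end{enumerate}
\end{theorem}

We have not removed the algebraic assumption from the last assertion, so the case $N=\infty$ is not completely settled. Any exception would be a group of intermediate growth slower than every $\exp(r^\alpha)$. It would therefore disprove Grigorchuk's Gap Conjecture even in its weak form \cite{Grig}.

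The passage from nilpotent to abelian uses the failure of $\CD(0,\infty)$ on non-abelian sub-Finsler Carnot groups (Theorem \ref{T:carnot}). For sub-Riemannian distances this is due to Juillet \cite{Juillet} and Ambrosio--Stefani \cite{AS}. Very recently Magnabosco and Rossi \cite{MR} proved the failure of $\CD(K,N)$ for all norms and all finite $N$. Their theorem can replace Theorem \ref{T:carnot} in the proof of Theorem \ref{T:main1}, although we have not seen this consequence stated. It does not give Theorems \ref{T:main2} and \ref{T:main3}. We give a short proof for $N=\infty$. As in \cite{MR}, it treats the jumps of the gradient of the dual energy separately from the rest of its variation, but it needs no quotient construction and no limiting transport problem.

\subsection{Structure of the paper}
Section \ref{S:pre} fixes the definitions and states the results that we quote. Section \ref{S:convex} contains the convex analysis needed for an arbitrary norm. In Section \ref{S:growth} we prove Theorem \ref{T:main2}; this section is independent of Section \ref{S:convex}. In Section \ref{S:abelian} we exclude non-abelian Carnot groups and deduce Theorems \ref{T:main1} and \ref{T:main3}.

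\subsection{Brief Overview}
Both parts of the argument compare the first unit of time of a transport with its total duration $T$.

In Section \ref{S:growth} we cut the ball $B(o,T)$ into overlapping pieces, and transport each piece separately onto one small ball around $o$. By convexity, a piece loses only a fraction $1/T$ of its own log-volume during the first step. After that step all the pieces lie in $B(o,T-\frac12)$. This ball is therefore almost as large as $B(o,T)$, unless different pieces have been pushed onto each other. We measure that effect by mutual information, and we show by compactness that essential non-branching makes it small.

In Section \ref{S:abelian} we send the two halves of a measure on a Carnot group along two nearby horizontal directions. The commutator of the directions separates the halves, so the entropy drops by a definite amount. An optimal transport between the same marginals costs no more than this one, so its velocities deviate little from the given directions. Its entropy is then almost stationary at the start, which contradicts convexity. Section \ref{S:convex} finds a suitable pair of directions by averaging.

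\section{Prerequisites}\label{S:pre}

\subsection{Geodesics and Entropy}
A metric measure space $(Y,\sfd,\mm)$ is here a proper geodesic metric space with a Radon measure of full support. Balls $B(x,r)$ are open. All the spaces we consider have at most exponential volume growth. Hence
\[
\Ent(\mu)=\int\rho\log\rho\,d\mm\quad\text{if }\mu=\rho\,\mm,\qquad \Ent(\mu)=+\infty\quad\text{otherwise},
\]
is well defined on the set $\mathcal P_2(Y)$ of probability measures with finite second moment. We often use the Gibbs inequality
\begin{equation}\label{E:gibbs}
-\Ent(\mu)\le\int f\,d\mu+\log\int e^{-f}d\mm ,\qquad f\in L^1(\mu),
\end{equation}
and its analogue for counting measures. Likewise $\Ent(\mu)\ge-\log\mm(A)$ if $\mu(A)=1$.

Optimality always refers to the cost $\sfd^2$. An \emph{optimal dynamical plan} is the law of a random constant speed geodesic $(\gamma_t)_{t\in[0,1]}$ such that $(\gamma_0,\gamma_1)$ is an optimal coupling. We write $\mu_t$ for the law of $\gamma_t$.

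\begin{definition}[Essentially non-branching, \cite{RS}]
The space is \emph{essentially non-branching} if every optimal dynamical plan between absolutely continuous measures in $\mathcal P_2(Y)$ is concentrated on a set of geodesics, no two of which agree on a non-trivial initial interval.
\end{definition}

\subsection{Curvature-Dimension conditions}

\begin{definition}[$\CD(0,\infty)$]
The space satisfies $\CD(0,\infty)$ if any $\mu_0,\mu_1\in\mathcal P_2(Y)$ of finite entropy are joined by an optimal dynamical plan for which
\begin{equation}\label{E:CD}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1),\qquad t\in[0,1].
\end{equation}
\end{definition}

This condition is invariant under rescaling $\sfd$ and $\mm$, and it passes to pointed measured Gromov--Hausdorff limits \cite{GMS}. For finite $N$, the condition $\CD(0,N)$ asks for the same inequality for the functionals $-\int\rho^{1-1/N'}d\mm$, $N'\ge N$. It implies $\CD(0,\infty)$ and the Bishop--Gromov bound $\mm(B(o,r))\le r^N\mm(B(o,1))$ for $r\ge1$ \cite{Sturm,Villani}.

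The next result is due to Gigli \cite{GigliMaps} for non-branching spaces. For essentially non-branching spaces see \cite{RS} and \cite{Kell}.

\begin{theorem}[Optimal couplings are maps]\label{T:maps}
In an essentially non-branching $\CD(0,\infty)$ space, every optimal coupling of two probability measures with bounded densities and bounded supports is induced by a map. By symmetry, it is also concentrated on a graph over the second variable.
\end{theorem}

For finite $N$ we also use the strong entropic condition $\CD^e(0,N)$ of Erbar, Kuwada and Sturm, which asks that $\exp(-\Ent/N)$ be concave along Wasserstein geodesics.

\begin{theorem}[Local-to-Global, {\cite[Corollary 3.13, Theorem 3.14]{EKS}}]\label{T:EKS}
Let $1<N<\infty$. A space is essentially non-branching and $\CD(0,N)$ if and only if it satisfies the strong $\CD^e(0,N)$ condition. For geodesic spaces, the latter holds if and only if it holds locally.
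\end{theorem}

\subsection{Groups}
A group acting geometrically on $Y$ is finitely generated and quasi-isometric to $Y$. Its word growth is at most $C\mm(B(o,Cr))$ for some constant $C$.

A \emph{Carnot group} is a simply connected Lie group $G$ whose Lie algebra is $V_1\oplus\dots\oplus V_s$, with $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$. An absolutely continuous curve $\gamma$ is \emph{horizontal} if its \emph{control} $b=\gamma^{-1}\dot\gamma$ lies in $V_1$ almost everywhere. A norm on $V_1$ defines the \emph{sub-Finsler distance}, by minimizing $\int\|b\|$. Lipschitz curves for this distance are horizontal and have metric speed $\|b\|$. The Haar measure of $G$ is invariant under left and right translations.

\begin{theorem}[Asymptotic cones, \cite{Pansu,Breuillard}]\label{T:pansu}
Let a torsion-free nilpotent group $\Gamma$ act geometrically on $Y$. Then $\mm(B(o,r))$ is comparable to a power of $r$ for $r\ge1$. As $\lambda\to\infty$, the spaces $(Y,\sfd/\lambda,o)$ converge in the pointed Gromov--Hausdorff sense to a sub-Finsler Carnot group $G$. This group is the graded group of the Malcev completion of $\Gamma$, so it is abelian only if $\Gamma$ is abelian.
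\end{theorem}

\section{Second differences of the dual energy}\label{S:convex}

Let $\|\cdot\|$ be any norm on $\R^n$ and let $\|\cdot\|_*$ be its dual norm. We write $|\cdot|$ for the maximum norm and $e_1,\dots,e_n$ for the standard basis.

\subsection{General definitions}
Set $H(p)=\frac12\|p\|_*^2$ and
\begin{gather*}
L_p(b)=\tfrac12\|b\|^2-p\cdot b+H(p),\\
D_r(p)=\sum_{j=1}^n\big(H(p+re_j)+H(p-re_j)-2H(p)\big).
\end{gather*}
Both quantities are non-negative, and $L_p(b)=0$ exactly when $b\in\partial H(p)$.

The distributional Laplacian $\Delta H$ is a non-negative Radon measure. A second difference is the convolution of a second derivative with the kernel $(r-|t|)_+$. Hence for every bounded Borel set $U$,
\begin{equation}\label{E:second}
\int_U D_r\,dp\le r^2\,\Delta H(U^r),
\end{equation}
where $U^r$ is the closed $r$-neighborhood of $U$. The set where $\dim\partial H\ge2$ is $\mathcal H^{n-1}$-negligible \cite{AAC}. Since $\nabla H\in BV_{loc}$, it is also $\Delta H$-negligible \cite[Lemma 3.76]{AFP}.

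\begin{lemma}[Cheap velocities are close]\label{L:young}
If $v\in\partial H(p)$, then
\begin{equation}\label{E:young}
r|b-v|\le L_p(b)+D_r(p)\qquad\text{for all } b\in\R^n,\ r>0.
\end{equation}
If moreover $v'\in\partial H(p+\delta e_j)$ with $\delta>0$, then
\begin{equation}\label{E:increment}
L_p(v')\le\delta|v'-v|\le D_{2\delta}(p).
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality at $p+\xi$ gives
\[
\xi\cdot(b-v)\le L_p(b)+\big[H(p+\xi)-H(p)-\xi\cdot v\big].
\]
For the $2n$ choices $\xi=\pm re_j$ the brackets are non-negative and sum to $D_r(p)$. This proves \eqref{E:young}. Next,
\[
L_p(v')=\delta v'_j-H(p+\delta e_j)+H(p)\le\delta(v_j'-v_j)\le\delta|v'-v|.
\]
Inserting this in \eqref{E:young} with $b=v'$ and $r=2\delta$ gives the second inequality in \eqref{E:increment}.
\end{proof}

\subsection{Increments that sweep area}
Fix a non-zero alternating form $\Omega(v,w)=Jv\cdot w$ on $\R^n$, and let $Q=\{H\le1\}$. For $0<\delta\le1$ and almost every $p$, write
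\[
v=\nabla H(p),\qquad v^j=\nabla H(p+\delta e_j).
\]

\begin{lemma}[The gradient sweeps area]\label{L:area}
There is $\kappa>0$ such that, for all small $\delta$,
\[
\sum_j\int_Q|\Omega(v,v^j)|\,dp\ge2\kappa\delta .
\]
\end{lemma}

\begin{proof}
The field $J\nabla H$ is locally bounded, divergence free and orthogonal to $\nabla H$. Put
\[
\psi=(1-H)_+,\qquad \chi_j(p)=\psi(p)\,(p\cdot Je_j),\qquad h_j=H(\cdot+\delta e_j)-H .
\]
Then $\Omega(v,v^j)=J\nabla H\cdot\nabla h_j$ and $J\nabla H\cdot\nabla\chi_j=\psi\,J\nabla H\cdot Je_j$ almost everywhere. Integration by parts and dominated convergence give
\[
\frac1\delta\sum_j\int\chi_j\,\Omega(v,v^j)\,dp
=-\sum_j\int\frac{h_j}{\delta}\,\psi\,J\nabla H\cdot Je_j\,dp
\ \longrightarrow\ -\int\psi\,J\nabla H\cdot J\nabla H\,dp .
\]
If the limit vanished, $H$ would be constant near $0$ along the range of $J$. This is impossible because $H>0$ away from $0$. The $\chi_j$ are bounded and supported in $Q$, so the claim follows.
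\end{proof}

\begin{proposition}[Selection of a small increment]\label{P:select}
Assume that $\Omega(w,w')=0$ whenever some $\partial H(p)$ is the segment $[w,w']$. Then there is $c>0$ with the following property. For all $M\ge2$ and $\omega_0>0$ there exist $p\in Q$, $v\in\partial H(p)$, $v'\in\R^n$ and $\delta>0$ such that $\omega:=|\Omega(v,v')|$ lies in $(0,\omega_0]$ and
\begin{equation}\label{E:select}
c\,|v'-v|\le\omega,\qquad c\,L_p(v')\le\delta\omega,\qquad c\,D_{M\delta}(p)\le M^2\delta\omega .
\end{equation}
\end{proposition}

\begin{proof}
Below, $C$ depends only on $H$ and $\Omega$. By \eqref{E:increment}, on $Q$ we have
\begin{equation}\label{E:omega}
|\Omega(v,v^j)|=|\Omega(v,v^j-v)|\le C|v^j-v|\le CD_{2\delta}(p)/\delta .
\end{equation}
We first show that the sets $A_j=\{p\in Q:|\Omega(v,v^j)|>\omega_0\}$ contribute $o(\delta)$ to the sum in Lemma \ref{L:area}. The set
\[
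K=\{p\in Q:\ |\Omega(w,w')|\ge\omega_0\text{ for some }w,w'\in\partial H(p)\}
\]
is compact. By assumption $\dim\partial H\ge2$ on $K$, so $\Delta H(K)=0$. Let $s>0$. Since $\partial H$ is locally bounded and has closed graph, $A_j\subset K^s$ for all small $\delta$. By \eqref{E:omega} and \eqref{E:second},
\[
\limsup_{\delta\to0}\frac1\delta\int_{A_j}|\Omega(v,v^j)|\,dp\le 4C\,\Delta H(K^{2s}),
\]
and the right side tends to $0$ with $s$.

We may therefore fix $\delta\le1/M$ so small that
\[
\sum_j\int_{Q\setminus A_j}|\Omega(v,v^j)|\,dp\ge\kappa\delta .
\]
On the other hand, \eqref{E:second} gives
\[
\int_Q\Big(\frac{D_{2\delta}}{\delta}+\frac{D_{M\delta}}{M^2\delta}\Big)dp\le5\delta\,\Delta H(Q^1).
\]
Let $c=\kappa/(6n\,\Delta H(Q^1))$. Comparing the last two displays, we find $j$ and $p\in Q\setminus A_j$ with
\[
|\Omega(v,v^j)|>c\Big(\frac{D_{2\delta}(p)}{\delta}+\frac{D_{M\delta}(p)}{M^2\delta}\Big).
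\]
Take $v'=v^j$ and apply \eqref{E:increment}.
\end{proof}

\section{Volume growth: from $\exp(r)$ to $\exp(r^\alpha)$}\label{S:growth}

The hyperbolic plane illustrates the mechanism. A unit disc moving towards a distant point $o$ loses a fixed proportion of its area in each unit of time. But if it is transported onto a fixed ball around $o$ at distance $T$, then \eqref{E:CD} would allow a loss of only $O(1/T)$ in the first step. We now turn this observation into an estimate for whole balls.

Throughout the section, $Y$ satisfies the assumptions of Theorem \ref{T:main2}.

\subsection{Bounded geometry}
Write $V(r)=\mm(B(o,r))$ and $F(r)=\log V(r)$. Fix an integer $D$ such that the images of $B(o,D)$ under measure-preserving isometries cover $Y$. Then $\mm(B(x,r))\le V(r+D)$ for all $x$. By cocompactness we may rescale $\mm$ so that $\mm(B(x,\frac12))\ge1$ for all $x$.

Let $\NN$ be a maximal $1$-separated subset of $Y$. Then
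\[
\#(\NN\cap B(x,r))\le V(r+D+1).
\]
A geodesic of length $r$ is shadowed by a chain of at most $r+2$ points of $\NN$ with steps shorter than $3$. Counting such chains gives a constant $C_0$ with
\begin{equation}\label{E:exp}
0\le F(r)\le C_0r,\qquad r\ge1.
\end{equation}
Put $\beta_0=C_0+1$ and
\[
P(\beta)=\log\sum_{k\ge1}V(k)e^{-\beta k}\in[-\beta,\infty],\qquad\beta>0 .
\]
Thus $P(\beta_0)<\infty$. Summing over annuli gives, for every $x\in Y$,
\begin{equation}\label{E:pressure}
\max\Big\{\sum_{a\in\NN}e^{-\beta\sfd(x,a)},\ \int e^{-\beta\sfd(x,\cdot)}d\mm\Big\}\le e^{P(\beta)+\beta(D+2)} .
\end{equation}

\subsection{Steps towards a distant point}
Let $u=\sfd(o,\cdot)$. The next proposition is the only place in this section where essential non-branching is used.

\begin{proposition}[Steps towards $o$ are almost injective]\label{P:inject}
For all $\varepsilon,M>0$ there is $\eta\in(0,\frac14]$ such that the following holds for $T\ge1/\eta$. Let $x,y$ be random points of $B(o,T)$ such that $x$ is uniformly distributed, the law of $y$ has entropy at most $M-F(T)$, and almost surely
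\begin{equation}\label{E:step}
\sfd(x,y)\le\frac{u(x)}T+\eta,\qquad u(x)-u(y)\ge\frac{u(x)}T-\eta .
\end{equation}
If $x'$ is a copy of $x$ that is conditionally independent of $x$ given $y$, then $\E\,\sfd(x,x')\le\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples with $\eta_i\to0$ and $T_i\ge1/\eta_i$. We omit the index on the random points. The pair $(x',y)$ has the same law as $(x,y)$, so it also satisfies \eqref{E:step}. Hence $\sfd(x,x')\le3$, and the event $\sfd(x,x')\ge\varepsilon/2$ has probability at least $\varepsilon/6$.

Write the law of $y$ as $g\,\mm/V(T_i)$. The entropy bound and the inequality $g\log g\ge-1$ give
\[
\mathbb P(g(y)>K)\le(M+1)/\log K\qquad\text{for }K>1.
\]
Fix $K$, independent of $i$, which makes this at most $\varepsilon/12$. Restrict the law of $(x,x',y)$ to the event $\{\sfd(x,x')\ge\varepsilon/2,\ g(y)\le K\}$ and multiply it by $V(T_i)$. The resulting measure on $Y^3$ has mass at least $\varepsilon V(T_i)/12$, and each of its three marginals is at most $K\mm$.

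The set $\NN\cap B(o,T_i-1)$ has at most $V(T_i)$ points, and the balls of radius $3$ around them cover $B(o,T_i)$. For one such point $a_i$, the restriction $\sigma_i$ of our measure to $\{y\in B(a_i,3)\}$ therefore has mass at least $\varepsilon/12$.

Move $a_i$ into $B(o,D)$ by a measure-preserving isometry, and move $\sigma_i$ and $u$ with it. Pass to a subsequence along which the moved functions $u-u(a_i)$ converge locally uniformly to a $1$-Lipschitz function $u_\infty$, the moved functions $u/T_i$ converge locally uniformly to a constant $\ell\in[0,1]$, and the moved measures converge weakly to a measure $\sigma$. The measure $\sigma$ is non-zero and compactly supported, and its marginals are at most $K\mm$. By \eqref{E:step}, on its support we have $\sfd(x,x')\ge\varepsilon/2$ and
\[
\sfd(x,y)=\sfd(x',y)=u_\infty(x)-u_\infty(y)=u_\infty(x')-u_\infty(y)=\ell .
\]

Let $\pi$ be the sum of the $(x,y)$ and $(x',y)$ marginals of $\sigma$, normalized to mass one. For any coupling $\pi'$ with the same marginals as $\pi$,
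\[
\int\sfd^2\,d\pi'\ge\Big(\int\big(u_\infty(x)-u_\infty(y)\big)\,d\pi'\Big)^2=\ell^2=\int\sfd^2\,d\pi .
\]
So $\pi$ is optimal. (This is the simplest case of the passage from $\sfd$-monotone to $\sfd^p$-monotone sets in \cite{Cav,ACCMS}.) By Theorem \ref{T:maps}, $\pi$ is concentrated on a graph over the second variable. Thus $x=x'$ holds $\sigma$-almost everywhere, a contradiction.
\end{proof}

\subsection{Comparison between consecutive balls}
We cut a ball into pieces by means of exponential weights, a device familiar from low-diameter graph decompositions \cite{MPX}.

\begin{proposition}[One-step volume comparison]\label{P:step}
For every $\varepsilon>0$ there are $T_\varepsilon$ and $C_\varepsilon\ge2\beta_0$ such that, for all $T\ge T_\varepsilon$ and $\beta\in(0,\beta_0]$,
\begin{equation}\label{E:onestep}
F(T)-F(T-\tfrac12)\le\frac{2P(\beta)+C_\varepsilon}{T}+4\varepsilon\beta .
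\end{equation}
\end{proposition}

\begin{proof}
We may assume $P(\beta)<\infty$. Let $\eta$ be given by Proposition \ref{P:inject} for $\varepsilon$ and $M=1+C_0+12\beta_0$. Let $\theta$ be the uniform probability measure on $B(o,\eta/2)$, and put $T_\varepsilon=\max\{1/\eta,\Ent(\theta)\}$.

\emph{Step 1: the pieces.} For $a\in\NN$ define
\[
k(a|x)=\frac{e^{-2\beta\sfd(x,a)}}{\sum_{a'\in\NN}e^{-2\beta\sfd(x,a')}} .
\]
The denominator is finite and at least $e^{-2\beta}$, and $\log k(a|\cdot)$ is $4\beta$-Lipschitz. Let $x$ have the uniform law $\mu$ on $B(o,T)$. Given $x$, draw a label $a$ with law $k(\cdot|x)$. Denote by $p(a)$ the law of the label. The law of $x$ given $a$ is $\mu^a=k(a|\cdot)\mu/p(a)$, which has bounded density and bounded support.

By Jensen's inequality and \eqref{E:pressure},
\[
\beta\,\E\,\sfd(x,a)\le\log\E\,e^{\beta\sfd(x,a)}\le P(\beta)+\beta(D+4).
\]
Apply \eqref{E:gibbs} to $\mu^a$ with $f=\beta\sfd(\cdot,a)$, and use \eqref{E:pressure} again. Since $\mu^a$ is also concentrated on $B(o,T)$, we obtain
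\begin{equation}\label{E:pieces}
S:=-\sum_ap(a)\Ent(\mu^a)\le\min\big\{2P(\beta)+\beta_0(2D+6),\ C_0T\big\}.
\end{equation}
The label has finite Shannon entropy $-\E\log p(a)$, by \eqref{E:gibbs} for the counting measure, because $\E\,\sfd(o,a)<\infty$.

\emph{Step 2: moving the pieces.} For each $a$, choose an optimal dynamical plan from $\mu^a$ to $\theta$ satisfying \eqref{E:CD}. Given $a$, let $\gamma$ be distributed according to this plan. We may take $x=\gamma_0$, and we set $y=\gamma_{1/T}$. Since $u(\gamma_1)<\eta/2$,
\[
\sfd(x,y)\le\frac{u(x)+\eta/2}{T},\qquad
u(y)\le\Big(1-\frac1T\Big)\Big(u(x)+\frac\eta2\Big)+\frac\eta2 .
\]
Hence \eqref{E:step} holds and $y\in B(o,T-\frac12)$. Let $\lambda$ be the law of $y$, and let $\lambda^a$ be its law given $a$. Averaging \eqref{E:CD} over the labels gives
\begin{equation}\label{E:avg}
\sum_ap(a)\Ent(\lambda^a)-\sum_ap(a)\Ent(\mu^a)\le\frac{\Ent(\theta)+S}{T}.
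\end{equation}

\emph{Step 3: reassembling the pieces.} Let $q(\cdot|y)$ be the law of the label given $y$. Then $\lambda^a=q(a|\cdot)\lambda/p(a)$, so
\begin{align*}
\sum_ap(a)\Ent(\mu^a)&=\Ent(\mu)+\E\log\frac{k(a|x)}{p(a)},\\
\sum_ap(a)\Ent(\lambda^a)&=\Ent(\lambda)+\E\log\frac{q(a|y)}{p(a)} .
\end{align*}
The two expectations are mutual informations. They lie between $0$ and $-\E\log p(a)$, so all the terms are finite.

Draw $x'$ from the law of $x$ given $y$, conditionally independently of $(x,a)$. Given $(y,x')$, the label still has law $q(\cdot|y)$. The discrete Gibbs inequality, used as in the variational bound for mutual information \cite{BA}, gives
\[
\E\log q(a|y)\ge\E\log k(a|x')\ge\E\log k(a|x)-4\beta\,\E\,\sfd(x,x').
\]
Together with \eqref{E:avg} and $\Ent(\mu)=-F(T)$, this yields
\begin{equation}\label{E:key}
\Ent(\lambda)+F(T)\le\frac{\Ent(\theta)+S}{T}+4\beta\,\E\,\sfd(x,x').
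\end{equation}

We use \eqref{E:key} twice. First, the bounds $\Ent(\theta)\le T$, $S\le C_0T$ and $\sfd(x,x')\le3$ show that its right side is at most $M$. Proposition \ref{P:inject} therefore applies and gives $\E\,\sfd(x,x')\le\varepsilon$. Now insert this in \eqref{E:key}, together with the first bound in \eqref{E:pieces} and $\Ent(\lambda)\ge-F(T-\frac12)$. We obtain \eqref{E:onestep} with $C_\varepsilon=T_\varepsilon+\beta_0(2D+6)$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{T:main2}]
We may assume $\alpha<1$. Choose $\varepsilon\in(0,\frac12)$ so small that
\begin{equation}\label{E:eps}
\frac{4(2\varepsilon)^\alpha}{1-2^{-\alpha}}\le\frac12 .
\end{equation}
Let $R_0$ be a power of two with $R_0\ge\max\{T_\varepsilon,1/(2\varepsilon)\}$, and set
\[
\Phi(r)=\inf_{0<\beta\le\beta_0}\big(P(\beta)+\beta r\big).
\]
For an integer $R\ge R_0$, sum \eqref{E:onestep} over the $2R$ values $T=R+\frac12,R+1,\dots,2R$ and optimize in $\beta$. This gives
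\begin{equation}\label{E:dyadic}
F(2R)-F(R)\le4\Phi(2\varepsilon R)+2C_\varepsilon .
\end{equation}

For $\delta>0$ let $w(r)=r^\alpha+\delta r$ and $K=\sup_{r\ge1}F(r)/w(r)$. By \eqref{E:exp}, $K$ is finite. We will bound it independently of $\delta$. We claim that
\begin{equation}\label{E:Phi}
\Phi(r)\le Kw(r)+\log r+1+|P(\beta_0)|,\qquad r\ge1 .
\end{equation}
Let $\beta=Kw'(r)+1/r$. By concavity, $F(k)\le Kw(r)+Kw'(r)(k-r)$ for $k\ge1$. Since $\sum_{k\ge1}e^{-k/r}\le r$, it follows that
\[
P(\beta)+\beta r\le Kw(r)+\log r+1 .
\]
This proves \eqref{E:Phi} if $\beta\le\beta_0$. If $\beta>\beta_0$, then
\[
\Phi(r)\le P(\beta_0)+\beta r\le P(\beta_0)+Kw(r)+1,
\]
because $rw'(r)\le w(r)$. The claim is proved.

Note that $w(tr)\le t^\alpha w(r)$ for $0<t\le1$. By \eqref{E:dyadic} and \eqref{E:Phi},
\[
F(2R)-F(R)\le4(2\varepsilon)^\alpha Kw(R)+4\log R+C,
\]
with $C$ independent of $\delta$. Given $r\ge1$, sum this over the powers of two $R$ with $R_0\le R<r$. The values $w(R)$ add up to at most $w(r)/(1-2^{-\alpha})$. By \eqref{E:eps} and the monotonicity of $F$,
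\[
F(r)\le F(R_0)+\tfrac12Kw(r)+(1+\log_2r)(4\log r+C)\le\tfrac12Kw(r)+C'r^\alpha,
\]
with $C'$ independent of $\delta$. Thus $K\le2C'$. Letting $\delta\to0$ gives $F(r)\le2C'r^\alpha$ for all $r\ge1$.
\end{proof}

\section{Cocompact groups: from nilpotent to abelian}\label{S:abelian}

The main work of this section is the following statement.

\begin{theorem}[Carnot groups with convex entropy are abelian]\label{T:carnot}
No non-abelian sub-Finsler Carnot group, endowed with a Haar measure, satisfies $\CD(0,\infty)$.
\end{theorem}

We first describe the orders of magnitude in the simplest case.

\begin{example}[The sub-Riemannian Heisenberg group]
Move half of a fixed measure with control $v=e_1$ and the other half with control $v'=e_1+ae_2$, where $a$ is small. After a time $T$ of order $a^{-1/2}$, the halves are at horizontal distance $aT\ll1$, but their vertical offset has order $aT^2$, which is of order one. So the entropy has dropped by a definite amount. The controls $b_s$ of an optimal transport with the same marginals satisfy $\E\int_0^T\|b_s-v\|^2ds\le a^2T$. During the first unit of time its entropy can therefore drop by only $O(a\sqrt T)$. Convexity would bound the total drop by $O(aT^{3/2})=O(a^{1/4})$, which is too small.
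\end{example}

Suppose, for a contradiction, that a non-abelian sub-Finsler Carnot group $(G,\sfd,\mm)$ satisfies $\CD(0,\infty)$. Identify $V_1$ with $\R^n$ and use the notation of Section \ref{S:convex} for its norm. Let $x_i\in V_i$ denote the components of $\log x$. Choose a non-zero linear functional $\zeta$ on $V_2$, and set
\[
\Omega(v,w)=\zeta([v,w]),\qquad z(x)=\zeta(x_2).
\]
Then $\Omega\ne0$, and the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{E:BCH}
(xy)_1=x_1+y_1,\qquad z(xy)=z(x)+z(y)+\tfrac12\Omega(x_1,y_1).
\end{equation}

Fix a left-invariant Riemannian metric on $G$, and let $\varrho(x)$ be the Riemannian distance from the identity to $x$. The Riemannian and sub-Finsler distances are quasi-isometric, and their balls have polynomial volume growth. Hence $e^{-\eta\varrho}\mm$ has finite moments of all orders for every $\eta>0$.

\subsection{Transport along two directions}
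Let $\gamma$ be a horizontal curve with control $b$, and let $v\in V_1$. We view $\gamma$ in the frame moving with $v$ by setting $y_s=\gamma_s\exp(-sv)$. Then
\begin{equation}\label{E:frame}
y_s^{-1}\dot y_s=\mathrm{Ad}_{\exp(sv)}(b_s-v)=(b_s-v)+s[v,b_s-v]\pmod{V_3\oplus V_4\oplus\cdots}.
\end{equation}
Consequently, for $\tau\le1$ and $v$ in a bounded set,
\begin{equation}\label{E:riem}
\varrho(y_\tau)-\varrho(y_0)\le C\int_0^\tau|b_s-v|\,ds .
\end{equation}

The next lemma combines the entropy drop of a mixture, as exploited by Rajala and Sturm \cite{RS}, with the tangent line argument behind the HWI inequality of Otto and Villani \cite{OV}.

\begin{lemma}[Separation at time $T$ forces motion at the start]\label{L:test}
Let $\mu=e^{-f}\mm\in\mathcal P_2(G)$, where $f$ is continuous and grows at most quadratically with respect to $\sfd$. Let $v\in\partial H(p)$, $v'\in V_1$, $T>0$ and $g=\exp(Tv')\exp(-Tv)$. Suppose that a Borel set $A$ satisfies $\mu(A)\ge\frac9{10}$ and $Ag\cap A=\emptyset$. Then there is a random horizontal curve $(\gamma_s)_{s\in[0,T]}$, with control $b$, such that
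\begin{gather}
\E\int_0^TL_p(b_s)\,ds\le\frac T2L_p(v'),\label{E:cost}\\
\frac T\tau\,\E\big[f(y_\tau)-f(y_0)\big]\ge\frac14\qquad\text{for all }\tau\in(0,T].\label{E:slope}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mu h$ for the image of $\mu$ under right translation by $h\in G$. Right translations preserve entropy. Put $\bar\mu=\frac12(\mu+\mu g)$ and
\[
\nu=\bar\mu\exp(Tv)=\tfrac12\,\mu\exp(Tv)+\tfrac12\,\mu\exp(Tv').
\]
The difference $\Ent(\mu)-\Ent(\bar\mu)$ is the average of the relative entropies of $\mu$ and $\mu g$ with respect to $\bar\mu$. Since $(\mu g)(A)\le\frac1{10}$, both measures differ from $\bar\mu$ by at least $\frac25$ on $A$. Pinsker's inequality gives
\begin{equation}\label{E:drop}
\Ent(\mu)-\Ent(\nu)\ge2\big(\tfrac25\big)^2\ge\tfrac14 .
\end{equation}

Let $\gamma$ be distributed according to an optimal dynamical plan from $\mu$ to $\nu$ satisfying \eqref{E:CD}, reparametrized on $[0,T]$. We compare it with the random curve that starts with law $\mu$ and has constant control $v$ or $v'$, each with probability $\frac12$. Optimality gives
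\[
\E\int_0^T\|b_s\|^2ds\le\tfrac T2\big(\|v\|^2+\|v'\|^2\big).
\]
Moreover $\E\int_0^Tb_s\,ds=\E[(\gamma_T)_1-(\gamma_0)_1]$ depends only on the marginals, so it equals $\frac T2(v+v')$. Since $L_p(v)=0$, we obtain \eqref{E:cost}.

The laws of $y_\tau$ and $\gamma_\tau$ have the same entropy. By \eqref{E:gibbs}, this entropy is at least $-\E f(y_\tau)$. By \eqref{E:CD} and \eqref{E:drop}, it is at most
\[
\Ent(\mu)-\frac{\tau}{4T}=-\E f(y_0)-\frac\tau{4T}.
\]
This proves \eqref{E:slope}.
\end{proof}

\subsection{Edges of the unit ball}

\begin{lemma}[Edges sweep no area]\label{L:edge}
If $\partial H(p)$ is a segment $[v,v']$, then $\Omega(v,v')=0$.
\end{lemma}

\begin{proof}
Let $w=v'-v$, and suppose that $\omega:=|\Omega(v,w)|=|\Omega(v,v')|>0$. Choose a linear functional $\vartheta$ on $V_1$ with $\vartheta(w)=1$, and define
\[
\tilde z(x)=z(x)-\tfrac12\vartheta(x_1)\,\Omega(x_1,w).
\]
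If a horizontal curve has control $b_s=v+\lambda_sw$, then \eqref{E:BCH} and \eqref{E:frame} give
\begin{equation}\label{E:ztilde}
\frac d{ds}\tilde z(y_s)=s\lambda_s\,\Omega(v,w).
\end{equation}
Fix $T\ge1$ with $T^2\omega>20$, and let $g=\exp(Tv')\exp(-Tv)$. Taking $\lambda\equiv1$ in \eqref{E:ztilde} shows that $|\tilde z(xg)-\tilde z(x)|>10$ for every $x$. Thus $A=\{|\tilde z|\le5\}$ is disjoint from $Ag$.

For $\eta>0$ let $f=|\tilde z|+\eta\varrho+c_\eta$, where the constant $c_\eta$ makes $\mu=e^{-f}\mm$ a probability measure. Pick $Z\in V_2$ with $\zeta(Z)=1$. Right translation by $\exp(\pm5Z)$ preserves $\mm$, shifts $\tilde z$ by $\pm5$, and changes $\varrho$ by a bounded amount. Applying it to the sets $\{\pm\tilde z>0\}$ gives
\[
\mu(|\tilde z|>5)\le e^{-5+C\eta}.
\]
So $\mu(A)\ge\frac9{10}$ for small $\eta$, and Lemma \ref{L:test} applies.

Since $L_p(v')=0$, the bound \eqref{E:cost} forces $b_s\in[v,v']$ for almost every $s$, almost surely. Hence \eqref{E:ztilde} holds with $\lambda_s\in[0,1]$. By \eqref{E:slope} and \eqref{E:riem},
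\[
\tfrac14\le T\big(\tfrac12\tau\omega+C\eta\big)\qquad\text{for }0<\tau\le1 .
\]
Here $T$ and $C$ are independent of $\tau$ and $\eta$. Taking $\tau$ and $\eta$ small gives a contradiction.
\end{proof}

\subsection{Small increments}

\begin{proof}[Proof of Theorem \ref{T:carnot}]
Let $f=\varrho+\mathrm{const}$, normalized so that $\mu=e^{-f}\mm$ is a probability measure. Fix $R$ such that $A=\{|x_1|\le R,\ |z|\le R\}$ satisfies $\mu(A)\ge\frac9{10}$. For $g=\exp(Tv')\exp(-Tv)$, formula \eqref{E:BCH} gives
\[
z(xg)=z(x)+\tfrac12T^2\,\Omega(v,v')+\tfrac12\Omega\big(x_1,T(v'-v)\big).
\]
So there is $\Lambda>0$, depending only on $R$ and $\Omega$, such that $Ag\cap A=\emptyset$ whenever
\begin{equation}\label{E:sep}
T^2|\Omega(v,v')|=\Lambda\qquad\text{and}\qquad T|v'-v|\le1 .
\end{equation}

By Lemma \ref{L:edge}, Proposition \ref{P:select} applies; let $c$ be its constant. Given $M\ge2$ and $\omega_0\le\min\{\Lambda,c^2/\Lambda\}$, take $p,v,v',\delta,\omega$ as in that proposition, and set $T=\sqrt{\Lambda/\omega}$. Then $T\ge1$, and \eqref{E:sep} holds by \eqref{E:select}.

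Apply Lemma \ref{L:test} with $\tau=1$. We use \eqref{E:riem}, then \eqref{E:young} with $r=M\delta$ together with \eqref{E:cost}, and finally \eqref{E:select}:
\[
\frac14\le CT\,\E\int_0^1|b_s-v|\,ds
\le CT\,\frac{TL_p(v')+D_{M\delta}(p)}{M\delta}
\le\frac Cc\Big(\frac\Lambda M+M\sqrt{\Lambda\omega_0}\Big).
\]
The vector $v$ lies in the bounded set $\partial H(Q)$, so $C$, $c$ and $\Lambda$ are independent of $M$ and $\omega_0$. Choosing first $M$ large and then $\omega_0$ small gives a contradiction.
\end{proof}

\subsection{Main Theorems}

\begin{proof}[Proof of Theorem \ref{T:main3}]
(1) By Gromov's theorem \cite{Gromov}, after passing to a finite index subgroup we may assume that $\Gamma$ is torsion-free and nilpotent. Let $G$ be the Carnot group given by Theorem \ref{T:pansu}. By the volume estimate in that theorem, there is a sequence $\lambda\to\infty$ along which
\[
\big(Y,\ \sfd/\lambda,\ \mm/\mm(B(o,\lambda)),\ o\big)
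\]
converges in the pointed measured sense to $G$ with a non-zero Radon measure $\mm_\infty$.

By cocompactness there is $D$ such that $\mm(B(x,r))\le\mm(B(x',r+2D))$ for all $x,x'\in Y$ and $r>0$. In the limit, all open balls of $G$ with the same radius have the same $\mm_\infty$-measure. Such a measure is unique up to a factor \cite[Theorem 3.4]{Mattila}, so $\mm_\infty$ is a Haar measure. By stability, the limit satisfies $\CD(0,\infty)$. Theorem \ref{T:carnot} shows that $G$ is abelian, and hence so is $\Gamma$.

(2) The growth bound follows from Theorem \ref{T:main2}, applied with exponent $\alpha/2$. Groups of subexponential growth are amenable. By Chou's theorem \cite{Chou}, a finitely generated elementary amenable group of subexponential growth is virtually nilpotent. This also covers linear groups, since a finitely generated linear group without a non-abelian free subgroup is virtually solvable \cite{Tits}. By Wilson's theorem \cite{Wilson}, a finitely generated residually solvable group whose growth is strictly slower than $\exp(r^{1/6})$ is virtually nilpotent. In each case $\Gamma$ has polynomial growth, and part (1) applies.
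\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Let $Y\to X$ be a connected normal covering with deck group $\Gamma$. As in \cite{BS,MW}, endow $Y$ with the lifted length distance and the lifted measure. Then $Y$ is proper and geodesic, and $\Gamma$ acts geometrically on it.

A sufficiently small ball of $Y$, together with all geodesics between its points, projects isometrically into $X$ with its measure. By Theorem \ref{T:EKS}, $Y$ satisfies the strong $\CD^e(0,N)$ condition locally, hence globally, and so it is a $\CD(0,N)$ space. The Bishop--Gromov bound shows that $\Gamma$ has polynomial growth of degree at most $N$. Since $Y$ is also $\CD(0,\infty)$, Theorem \ref{T:main3}(1) gives a finite index subgroup $\Z^k$. The degree of growth is $k$, so $k\le N$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACCMS} A.~Akdemir, F.~Cavalletti, A.~Colinet, R.~McCann, F.~Santarcangelo, Independence of synthetic curvature dimension conditions on transport distance exponent, arXiv:2007.10980.
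\bibitem{AAC} G.~Alberti, L.~Ambrosio, P.~Cannarsa, On the singularities of convex functions, \emph{Manuscripta Math.} 76 (1992).
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
\bibitem{AS} L.~Ambrosio, G.~Stefani, Heat and entropy flows in Carnot groups, \emph{Rev. Mat. Iberoam.} 36 (2020).
\bibitem{BS} K.~Bacher, K.-T.~Sturm, Localization and tensorization properties of the curvature-dimension condition for metric measure spaces, \emph{J. Funct. Anal.} 259 (2010).
\bibitem{BA} D.~Barber, F.~Agakov, The IM algorithm: a variational approach to information maximization, \emph{NIPS}, 2003.
\bibitem{Breuillard} E.~Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \emph{Groups Geom. Dyn.} 8 (2014).
\bibitem{Cav} F.~Cavalletti, Decomposition of geodesics in the Wasserstein space and the globalization problem, \emph{Geom. Funct. Anal.} 24 (2014).
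\bibitem{CG} J.~Cheeger, D.~Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, \emph{J. Differential Geom.} 6 (1971).
\bibitem{Chou} C.~Chou, Elementary amenable groups, \emph{Illinois J. Math.} 24 (1980).
\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, \emph{Invent. Math.} 201 (2015).
\bibitem{GigliMaps} N.~Gigli, Optimal maps in non branching spaces with Ricci curvature bounded from below, \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{GigliSplit} N.~Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.
\bibitem{GMS} N.~Gigli, A.~Mondino, G.~Savar\'e, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows, \emph{Proc. London Math. Soc.} 111 (2015).
\bibitem{Grig} R.~Grigorchuk, On the gap conjecture concerning group growth, \emph{Bull. Math. Sci.} 4 (2014).
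\bibitem{Gromov} M.~Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} 53 (1981).
\bibitem{Juillet} N.~Juillet, Geometric inequalities and generalized Ricci bounds in the Heisenberg group, \emph{Int. Math. Res. Not.} (2009).
\bibitem{Kell} M.~Kell, Transport maps, non-branching sets of geodesics and measure rigidity, \emph{Adv. Math.} 320 (2017).
\bibitem{Lich} A.~Lichnerowicz, Vari\'et\'es riemanniennes \`a tenseur C non n\'egatif, \emph{C. R. Acad. Sci. Paris} 271 (1970).
\bibitem{LV} J.~Lott, C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009).
\bibitem{MR} M.~Magnabosco, T.~Rossi, Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition, arXiv:2612.07494.
\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge, 1995.
\bibitem{MPX} G.~Miller, R.~Peng, S.~C.~Xu, Parallel graph decompositions using random shifts, \emph{SPAA}, 2013.
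\bibitem{Milnor} J.~Milnor, A note on curvature and fundamental group, \emph{J. Differential Geom.} 2 (1968).
\bibitem{MW} A.~Mondino, G.~Wei, On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space, \emph{J. Reine Angew. Math.} 753 (2019).
\bibitem{Ohta} S.~Ohta, Splitting theorems for Finsler manifolds of nonnegative Ricci curvature, \emph{J. Reine Angew. Math.} 700 (2015).
\bibitem{OV} F.~Otto, C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{Pansu} P.~Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983).
\bibitem{RS} T.~Rajala, K.-T.~Sturm, Non-branching geodesics and optimal maps in strong $\CD(K,\infty)$-spaces, \emph{Calc. Var. Partial Differential Equations} 50 (2014).
\bibitem{Sturm} K.-T.~Sturm, On the geometry of metric measure spaces I, II, \emph{Acta Math.} 196 (2006).
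\bibitem{Tits} J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).
\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{WW} G.~Wei, W.~Wylie, Comparison geometry for the Bakry--Emery Ricci tensor, \emph{J. Differential Geom.} 83 (2009).
\bibitem{Wilson} J.~S.~Wilson, The gap in the growth of residually soluble groups, \emph{Bull. London Math. Soc.} 43 (2011).
\end{thebibliography}

\end{document}
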